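\documentclass[11pt,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,times}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\Fl}{\mbox{\it Fl}}

\title{Untangling Red-Blue Matchings and Spanning Trees\\ Can Require Quadratically Many Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flip replaces two crossing line segments by two disjoint ones on the same four endpoints. Flips never increase the stabbing number of a line, which implies that any matching, tree, or tour with $n$ segments is free of crossings after $O(n^3)$ flips. This paper is about the number of flips that are needed when they are chosen optimally. Although untangling has been studied since 1981, only linear lower bounds have been known for this number.

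We show that no subquadratic number of flips suffices for red-blue matchings or for spanning trees. We construct a red-blue matching with $n$ segments that has exactly one untangling sequence, of length at least $n^2/16$, and extend it to a spanning tree with the same property. As a consequence, it is \NP-hard to approximate the shortest untangling sequence of a red-blue matching within a factor of $n^{2-\eps}$.
\end{abstract}

{\bf ACM Classification:} F.2.2.

{\bf AMS Classification:} 52C45, 68Q17, 68U05.

{\bf Keywords:} Uncrossing, flip, stabbing number, red-blue matching, spanning tree, lower bound, inapproximability.

\section{Introduction}

\paragraph{Uncrossing.}
The standard way to make a geometric structure planar is to pick two crossing segments, reconnect their endpoints without a crossing, and repeat. Such a {\em flip} may create new crossings, so progress has to be measured in some other way. One good measure is the {\em total stabbing number}, which adds up the number of stabbed segments over all combinatorially different lines. Fekete, L\"ubbecke, and Meijer~\cite{flm} use it to show that fractional matchings and spanning trees of minimum stabbing number can be taken to have planar support: uncrossing hurts no line, and it helps at least one. Van Leeuwen and Schoone~\cite{vls} had used this measure to show that every sequence of flips on a tour ends after $O(n^3)$ steps.

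It is easy to waste quadratically many flips by choosing them badly. The question is what can be achieved by choosing them well. For vertices in convex position, a linear or nearly linear number always suffices. For general vertex sets, da Fonseca, Gerard, and Rivier~\cite{longest} list the problem as open, with bounds of $\Omega(n)$ and $O(n^3)$. To our knowledge, no superlinear lower bound has been established for any variant.

\paragraph{Our Contributions.}
We settle the question of whether near-linear untangling is always possible for red-blue matchings and for spanning trees. It is not. More precisely:
\begin{itemize}
\item For every $n\geq5$, there is a red-blue matching with $n$ segments that cannot be untangled with fewer than $n^2/16$ flips (Theorem~\ref{th:match}). The previous lower bound was about $1.5n$~\cite{das}.
\item If all but $t$ vertices are in convex position, $\Omega(tn)$ flips may be needed (Corollary~\ref{cor:convex}).
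\item Spanning trees of maximum degree four may need $\Omega(n^2)$ flips (Theorem~\ref{th:tree}).
\item For every $\eps>0$, approximating the minimum number of flips for a red-blue matching within a factor of $n^{2-\eps}$ is \NP-hard (Theorem~\ref{th:hard}).
\end{itemize}
All vertex sets are in general position. We do not determine the exact order of the worst case, which now lies between $n^2$ and $n^3$, and our results do not cover tours.

The uncrossing argument of~\cite{flm} limits what a slow instance can look like. We want one long segment to run many times through a row of short ones, tilting all of them a little further in each round. The tilted segments are stabbed more and more often by a fixed line. As stabbing numbers cannot grow, these intersections must be present on the line from the start. They must also be stored without crossings, which would offer a choice of flips. We store them in a spiral that unwinds by one turn per round. Barrier lines keep the unused turns away from the action, so that there is only one crossing at any time.

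\paragraph{Related Work.}
Earlier results concern either longest or shortest flip sequences.

For longest sequences, Bonnet and Miltzow~\cite{bm} give bounds of $\Omega(n^2)$ and $O(n^3)$ for matchings. Da Fonseca et al.~\cite{longest} show that tours, matchings, and red-blue matchings behave alike in this respect, and they obtain $O(tn^2)$ when all but $t$ vertices are in convex position. Lower bounds of this kind say nothing about shortest sequences.

For shortest sequences in convex position, $O(n)$ flips suffice for tours~\cite{ow} and for red-blue matchings~\cite{bms}, and $O(n\log n)$ flips suffice for spanning trees~\cite{bms}. These bounds survive the addition of two arbitrary vertices of bounded degree~\cite{short,untangling}. If the red vertices are collinear, then $\binom n2$ flips suffice~\cite{das}. In an uncolored matching there are two ways to perform each flip, and choosing between them yields $O(n^2)$ for all vertex sets~\cite{bm}. That proof does not apply to red-blue matchings; our result shows that a red-blue analogue would be best possible. Das et al.~\cite{das} prove that the shortest sequence for a red-blue matching is \NP-hard to approximate within any constant factor.

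\paragraph{This Paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:complex} the hardness result. Section~\ref{sec:conc} lists the questions that remain.

\section{Preliminaries}
\label{sec:prelim}

Two segments {\em cross} if they meet in a single point that is interior to both. A {\em flip} removes two crossing segments, which are the diagonals of a convex quadrilateral, and inserts two opposite sides of this quadrilateral.

A {\em red-blue matching} is a perfect matching between $n$ red and $n$ blue vertices. Exactly one of the two pairs of sides gives another red-blue matching, and a flip must use this pair. The same holds for spanning trees: deleting the two edges leaves three components, and exactly one pair of sides reconnects them. An {\em untangling sequence} is a sequence of flips after which no crossing is left. We write $\Fl(M)$ for the minimum length of an untangling sequence of a red-blue matching or spanning tree $M$.

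The {\em stabbing number} of a line is the number of segments that it intersects. The following fact underlies the arguments in~\cite{flm,vls}.

\begin{lemma}
\label{le:stab}
A flip does not increase the stabbing number of any line that avoids the vertices.
\end{lemma}

\begin{proof}
If the line has at least three of the four endpoints on one side, it stabs the same number of segments in every matching of these endpoints. Otherwise it has two on each side. It cannot separate two crossing segments, so it stabs both of them before the flip.
\end{proof}

We describe our constructions with collinear vertices and perturb them afterwards. Moving the $i$-th vertex by $\eta\cdot(i,i^2)$ yields general position for all small $\eta>0$, because every orientation determinant becomes a nonzero polynomial in $\eta$. A small perturbation preserves {\em open} conditions, such as two segments being disjoint, two segments crossing, or a direction lying outside a closed angle. All our conditions are given by signs of polynomials of constant degree. Hence, parameters that are ``sufficiently small'' or ``sufficiently large'' can be chosen as rationals of polynomial encoding length.

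\section{Lower Bounds}
\label{sec:lower}

We first describe a process on a {\em skeleton}, in which some segments share endpoints. We then turn it into the only flip sequence of a red-blue matching, and of a spanning tree.

\subsection{The Skeleton}

Fix integers $1\leq K\leq m$, and let $D=m+1$. The vertices are
\begin{alignat*}{2}
b_i&=(i,0) &&\qquad\text{for } 1-K\leq i\leq m,\\
r_j&=(\tfrac j2-\tfrac14,\tfrac12) &&\qquad\text{for } 1\leq j\leq m,\\
t_k&=(k,1) &&\qquad\text{for } 1\leq k\leq K,\\
w_k&=((4k+1)D,-k),\quad v_k=(D,D+k) &&\qquad\text{for } 1\leq k<K.
\end{alignat*}
We abbreviate $e_k=b_{m+1-k}$. The vertices $w_k$ lie on the line $W$ given by $x+4Dy=D$. All $b_i$ are strictly below $W$, and all $t_k$ and $v_k$ are strictly above it.

The initial segments are the {\em arm} $t_1b_0$, the $m$ {\em dominoes} $r_jb_j$, and the {\em reserve segments}
\[
E_k=e_kw_k,\qquad T_k=t_kt_{k+1},\qquad F_k=w_kv_k,\qquad G_k=v_kb_{-k}\qquad(1\leq k<K).
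\]
The paths $E_kF_kG_k$ are the turns of the spiral.

The process has $K$ rounds. Round $k$ begins with $m$ flips. Before the $j$-th of them, the arm is $t_kb_{j-k}$, and the dominoes are
\begin{equation}
\label{eq:state}
r_ib_{i-k}\quad(i<j),\qquad\qquad r_ib_{i+1-k}\quad(i\geq j).
\end{equation}
The flip replaces the arm and domino $j$ by the new arm $t_kb_{j+1-k}$ and the new domino $r_jb_{j-k}$. After $m$ flips, the arm is $t_ke_k$.

If $k<K$, the round ends with four {\em shortcuts}. A shortcut replaces the arm $pq$ and a reserve segment $qs$ by the new arm $ps$. We call $q$ a {\em joint}, $qs$ {\em its} reserve segment, and the closed convex angle between $qp$ and $qs$ {\em its} angle. The shortcuts are, in this order:
\begin{center}
\begin{tabular}{cccc}
\hline
joint & old arm & reserve segment & new arm\\
\hline
$e_k$ & $t_ke_k$ & $E_k$ & $t_kw_k$\\
$t_k$ & $t_kw_k$ & $T_k$ & $t_{k+1}w_k$\\
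$w_k$ & $t_{k+1}w_k$ & $F_k$ & $t_{k+1}v_k$\\
$v_k$ & $t_{k+1}v_k$ & $G_k$ & $t_{k+1}b_{-k}$\\
\hline
\end{tabular}
\end{center}
Afterwards, the arm and the dominoes are in position for round $k+1$. Until its shortcut, a joint is incident to its reserve segment and one other segment; after it, to none. Every other vertex is always incident to exactly one segment.

Lemma~\ref{le:stab} explains the spiral. The line $x=1/8$ stabs no domino at the start and $K$ dominoes at the end. Initially, these $K$ intersections are held by the arm and by $G_1,\ldots,G_{K-1}$.

\begin{lemma}
\label{le:disjoint}
Before each flip, the arm crosses the domino that is to be flipped. With this exception, any two segments that are present at the same time are disjoint, or meet only in a joint that is an endpoint of both.
\end{lemma}

\begin{proof}
First consider the reserve segments. The three rays from $(D,0)$ that go left, go up, and go down along $W$ divide the plane into three convex wedges. One contains the segments $E_l$, one the $F_l$, and one the $G_l$. Each segment joins the two boundary rays of its wedge, and both its endpoints move away from $(D,0)$ as $l$ grows. Thus, the segments in one wedge are disjoint, and those in different wedges meet only in the joints $w_l$ and $v_l$. The segments $T_l$ form a path on the line $y=1$ with $1\leq x<D$. This path misses the spiral, because $y\leq0$ on $E_l$, $x\geq D$ on $F_l$, and $y-x=l$ on $G_l$.

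In round $k$, only reserve segments with index $l\geq k$ are present. The dominoes and the arms $t_kb_i$ of this round lie in the convex region
\[
0\leq y\leq1,\qquad x<D,\qquad y-x<k.
\]
So they miss all remaining $F_l$ and $G_l$. They touch the lines $y=0$ and $y=1$ only with their endpoints, so they meet $E_l$ and $T_l$ only in joints.

By \eqref{eq:state}, the dominoes have the same order on the lines $y=0$ and $y=1/2$, so they are disjoint. The arm $t_kb_{j-k}$ passes through $(j/2,1/2)$. Domino $i$ is to its left at height $1/2$ if and only if $i\leq j$, and at height $0$ if and only if $i<j$. Hence, the arm crosses domino $j$ and misses the others. For $j=m+1$, this shows that $t_ke_k$ misses all dominoes.

Next consider the arms $t_kw_k$ and $t_{k+1}w_k$. Their points with $y\leq1/2$ satisfy $x\geq\frac{4k+1}{2k+2}D>D$, so they miss the dominoes. Except for $w_k$, they lie strictly above $W$, so they miss every $E_l$ with $l\neq k$. They satisfy $y-x\leq0$, so they miss every $G_l$. They touch the line $y=1$ only in an endpoint. The line through $F_k$ has negative slope and passes through $v_k$, so both arms lie strictly below it, except for $w_k$. The segments $F_l$ with $l>k$ lie strictly above it.

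Finally, the interior of the arm $t_{k+1}v_k$ satisfies $y>1$, $x<D$, and $y-x<k$. It therefore misses all dominoes and all remaining reserve segments.
\end{proof}

The next lemma will ensure that no reserve segment is released too early.

\begin{lemma}
\label{le:angle}
The angle of every joint $q$ is strictly between $0$ and $\pi$. Apart from the two segments of the shortcut at $q$, every segment that is ever incident to $q$ meets this angle only in $q$.
\end{lemma}

\begin{proof}
Let $q=e_k$. At height $-k$, the line through $e_k$ and $t_k$ has $x\leq(k+1)m$. So $w_k$ is strictly to the right of this line, and the angle lies in its closed right halfplane. The line passes through $(\frac{m+1}2,\frac12)$. The other segments at $e_k$ are dominoes and arms $t_le_k$ with $l<k$, and all of them reach height $1/2$ strictly to the left of this point.

Let $q=t_k$. The line through $t_k$ and $w_k$ has negative slope, and it runs above $W$ to the left of $w_k$. The angle consists of the points on or above this line with $y\leq1$. The other segments at $t_k$ lead to $t_{k-1}$, $w_{k-1}$, or some $b_i$, which are strictly below the line, or to $v_{k-1}$, which has $y>1$.

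Let $q=w_k$. The vertex $v_k$ is strictly above the line through $t_{k+1}$ and $w_k$, so the angle lies on or above this line. The other segments at $w_k$ lead to $e_k$ and $t_k$, which are strictly below it.

Let $q=v_k$. The angle is spanned by $t_{k+1}$ and $b_{-k}$, which are not collinear with $v_k$ and have $x<D$. The only other segment at $v_k$ leads to $w_k$, which has $x>D$.
\end{proof}

\subsection{Red-Blue Matchings}

\begin{theorem}
\label{th:match}
For every $n\geq5$, there is a red-blue matching $M$ with $n$ segments and vertices in general position that has exactly one untangling sequence, and $\Fl(M)\geq n^2/16$.
\end{theorem}

\begin{proof}
The conclusions of Lemmas~\ref{le:disjoint} and~\ref{le:angle} are open conditions, so we may perturb the skeleton into general position. Then no segment passes through a vertex other than its endpoints. Color all $r_j$ and $t_k$ red, and all $b_i$, $w_k$, and $v_k$ blue. The arm and the dominoes always join vertices of different colors, whereas each reserve segment joins two vertices of the same color.

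Let $q$ be a joint whose shortcut replaces $pq$ and $qs$ by $ps$. We add a {\em twin}
\[
q'=q+\gamma\bigl((p-q)-\delta(s-q)\bigr),
\]
give it the color opposite to that of $q$, and replace the reserve segment $qs$ by $q's$. The same values are used at all joints: first $\delta>0$ and then $\gamma>0$ are chosen sufficiently small. The initial segments now form a red-blue matching $M$.

Take affine coordinates in which $q=(0,0)$, $p=(1,0)$, and $s=(0,1)$. Then $q'=(\gamma,-\gamma\delta)$, so $q's$ crosses $pq$. As $q$ and $s$ have the same color, flipping this pair yields $ps$ and the tiny segment $qq'$. Thus, every shortcut becomes a flip, and the process becomes a flip sequence of $M$.

We claim that no other crossing occurs at any time. The segment $q's$ avoids $q$ and lies in the cone spanned by $(1,-\delta)$ and $(0,1)$. By Lemma~\ref{le:angle}, for small $\delta$ the segments that are incident to $q$ before $pq$ appears meet this cone only in $q$. This remains true if their other endpoints are replaced by twins, provided that $\gamma$ is small. So these segments miss $q's$. Segments that are disjoint in the skeleton remain disjoint for small $\gamma$. Once $qq'$ has been created, no other segment is incident to $q$ or passes through it, so $qq'$ misses all later segments for small $\gamma$. By Lemma~\ref{le:disjoint}, this covers all pairs of segments and proves the claim. A final perturbation restores general position.

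Hence, the last matching of the sequence has no crossing, and every earlier one has exactly one. So there is no other untangling sequence. We have
\begin{equation}
\label{eq:count}
n=m+4K-3,\qquad\qquad \Fl(M)=Km+4(K-1).
\end{equation}
Given $n\geq5$, let $K=\lceil n/8\rceil=(n+a)/8$ with $0\leq a\leq7$, and let $m=n+3-4K$. Then $m\geq(n-1)/2\geq K$, and
\[
\Fl(M)=\frac{(n+a)(n+14-a)}{16}-4\geq\frac{n^2+14n-64}{16}\geq\frac{n^2}{16}.
\]
\end{proof}

\begin{cor}
\label{cor:convex}
For $7\leq t\leq n$, there is a red-blue matching $M$ with $n$ segments in which all but at most $t$ vertices are in convex position, and $\Fl(M)=\Omega(tn)$.
\end{cor}

\begin{proof}
Take $K=\lfloor t/7\rfloor$ and $m=n+3-4K\geq3n/7$ in \eqref{eq:count}. The vertices $b_i$ and $r_j$ lie on two parallel lines. Before the other perturbations, bend both lines slightly to put these vertices in strictly convex position. There are $7K-6\leq t$ other vertices, including twins.
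\end{proof}

\subsection{Spanning Trees}

For trees, we add a frame of edges that are never crossed. Connectivity then takes over the role of the colors.

\begin{theorem}
\label{th:tree}
For every $n\geq9$, there is a spanning tree $S$ of maximum degree at most four on $2n$ vertices in general position that has exactly one untangling sequence, and $\Fl(S)\geq n^2/16$.
\end{theorem}

\begin{proof}
Let $M$ be the matching of Theorem~\ref{th:match}; note that $K\geq2$. The {\em frame} consists of
\begin{itemize}
\item the skeleton segments $T_1,\ldots,T_{K-1}$, $E_1,\ldots,E_{K-1}$, and $F_{K-1}$, with their original endpoints rather than twins;
\item the three paths $w_1\cdots w_{K-1}$, $v_1\cdots v_{K-1}$, and $b_{1-K}\cdots b_{m+2-K}$, the last of which ends in $e_{K-1}$.
\end{itemize}
The frame has two components: a path on the red vertices $t_k$, and a tree on the blue vertices $b_i$, $w_k$, $v_k$. In every matching of the flip sequence of $M$, the arm joins the two components. Every other segment attaches a vertex $r_j$ or a twin to the frame as a leaf. Hence, each of these matchings forms a spanning tree with the frame. The frame has maximum degree at most three, so these trees have maximum degree at most four. Let $S$ be the first of them.

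We claim that no frame edge is ever crossed. Consider the unperturbed skeleton. The separating lines in the proof of Lemma~\ref{le:disjoint} apply to the segments $T_l$, $E_l$, and $F_{K-1}$ also after their shortcuts. The three paths lie on the part of $W$ with $x>D$, on the part of the line $x=D$ with $y>1$, and on the part of the line $y=0$ with $x<D$. Arms, dominoes, and reserve segments touch these three sets only with their endpoints. So a frame edge is disjoint from every segment with which it does not share an endpoint, and this remains true after perturbation.

Segments that still share an endpoint after the introduction of twins do not cross. This leaves the case of a segment $q's$ and a frame edge at $q$ other than $qs$. As before, it suffices that this edge lies outside the angle of $q$. For the skeleton segments in the frame, this is Lemma~\ref{le:angle}. The path edges at $w_k$ lie on $W$, whereas the angle of $w_k$ opens strictly above $W$. The path edges at $v_k$ are vertical, whereas the angle of $v_k$ opens strictly to the left. The path edge at $e_{K-1}$ points to the left of the line through $e_{K-1}$ and $t_{K-1}$, whereas the angle lies to its right. This proves the claim.

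Thus, each tree has the same crossings as its matching. The red-blue flip leads to a spanning tree, so it is the only admissible flip for the tree. It follows that $S$ has exactly one untangling sequence, and $\Fl(S)=\Fl(M)$.
\end{proof}

\section{Complexity}
\label{sec:complex}

We now use Theorem~\ref{th:match} as a penalty for violating a clause. The plan of letting a violated clause set off a long flip sequence is that of Das et al.~\cite{das}. We give complete gadgets that suit our construction.

Gadgets are small and far apart, and they are connected by directed {\em wires}. A wire consists of two long, nearly parallel segments, called {\em strands}. Each strand has its {\em tail} in the sending gadget and its {\em head} in the receiving gadget. Looking along the wire, the left strand has a blue tail and a red head, and the right strand has a red tail and a blue head.

A flip between a strand and a short segment of the sending gadget {\em moves} the tail to another vertex of the same color. Heads will never move. So the two strands cross precisely when the blue tail has come to lie to the right of the red tail. Flipping them {\em fires} the wire: the strands are replaced by a segment between the tails and a segment between the heads. We call the latter the {\em signal}.

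Within a gadget, we use local coordinates and treat strands as rays parallel to their wire. All conditions below are open, so they hold for the actual strands once the gadgets are sufficiently far apart.

\begin{lemma}
\label{le:gadgets}
There are gadgets that behave as follows in every untangling sequence.
\begin{enumerate}
\item[(a)] A {\em choice} has two outgoing wires, one of them with exchanged colors. Exactly one of them fires, and either outcome is possible.
\item[(b)] A {\em fork} has one incoming and two outgoing wires. Each outgoing wire fires if and only if the incoming wire does.
\item[(c)] A {\em gate} has two incoming wires and one outgoing wire. The outgoing wire fires if and only if both incoming wires do.
\item[(d)] A {\em penalty} of size $N\geq5$ has one incoming wire and fewer than $N$ segments of its own. It takes at least $N^2/16$ flips if the wire fires, and none otherwise.
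\end{enumerate}
Apart from firing wires, each of the first three gadgets takes at most three flips.
\end{lemma}

\begin{proof}
(a) The gadget contains the segment from the red vertex $(0,2)$ to the blue vertex $(0,-2)$. The first wire leaves in direction $(1,0)$, with blue tail $(-1,1)$ and red tail $(3,0)$. The second is obtained from it by a half turn about the origin and an exchange of colors. The segment crosses one strand of each wire. Flipping it with the first wire creates the uncrossed segment from $(0,2)$ to $(-1,1)$ and moves the blue tail to $(0,-2)$. So this wire fires. The segment between its tails meets the line $y=-1$ at $x=3/2$, and thus misses the strand that leaves $(1,-1)$ to the left. No crossing remains. The other outcome is symmetric.

(b) The incoming wire has direction $(1,0)$, red head $(0,6)$, and blue head $(6,0)$. The first outgoing wire has direction $(0,1)$, blue tail $(1,7)$, and red tail $(2,3)$. The second has direction $(1,0)$, blue tail $(3,2)$, and red tail $(7,1)$. The six rays are disjoint. The signal crosses exactly the strands at $(2,3)$ and $(3,2)$.

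Flipping the signal with the strand at $(2,3)$ moves this tail to $(0,6)$ and creates the segment from $(2,3)$ to $(6,0)$. The only crossing of this segment is with the strand at $(3,2)$, in the point $(10/3,2)$. The next flip moves that tail to $(6,0)$ and joins $(2,3)$ to $(3,2)$. By symmetry, the other order of flips has the same result. Both wires fire, and the segments between their tails cross nothing.

(c) The outgoing wire has direction $(0,1)$, blue tail $(-3,-1)$, and red tail $(3,-1)$. A {\em bar} joins the red vertex $(-2,2)$ to the blue vertex $(2,2)$. The first incoming wire has direction $(1,1)$, red head $(-4,0)$, and blue head $(-1,0)$. The second has direction $(-1,1)$, red head $(1,0)$, and blue head $(4,0)$. Initially there is no crossing.

The first signal crosses only the strand with the blue tail, and the flip moves this tail to $(-1,0)$. From there, the strand crosses the bar if the bar is still present, and that flip moves the tail to $(2,2)$. Symmetrically, the second signal moves the red tail to $(1,0)$, from where the bar can move it to $(-2,2)$. Strands that start at height $2$ miss both signals, and the short segments created by these flips cross nothing.

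The outgoing wire fires when the blue tail has the larger $x$-coordinate. With only the first signal, the red tail stays at $x=3$, and with only the second, the blue tail stays at $x=-3$. In both cases, the wire does not fire. With both signals, exactly one tail uses the bar. The $x$-coordinates of the blue and the red tail then become $2$ and $1$, or $-1$ and $-2$. So the wire fires, and the segment between its tails crosses nothing.

(d) Take the matching of Theorem~\ref{th:match} with $N$ segments. Delete the initial arm, and make $t_1$ and $b_0$ the heads of a wire of direction $(7,4)$. The ray from $b_0$ runs in the quadrant $x,y<0$, which contains no segment. The ray from $t_1$ passes through $(1/8,1/2)$ and $(-3/4,0)$ before entering this quadrant. So it stays to the left of the dominoes, below the segments $G_l$, and outside the angle of $t_1$. Thus, there is no crossing until the signal restores the arm $t_1b_0$, and then Theorem~\ref{th:match} applies.
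\end{proof}

A fork without its second outgoing wire is a {\em bend} that turns a wire left by a right angle. Orientation-preserving linear maps give all other left turns. A reflection combined with an exchange of colors gives the right turns.

\begin{theorem}
\label{th:hard}
For every fixed $\eps>0$, it is \NP-hard to approximate $\Fl(M)$ within a factor of $n^{2-\eps}$ for red-blue matchings $M$ with $n$ segments.
\end{theorem}

\begin{proof}
We reduce from planar monotone 3SAT, which is \NP-complete by de Berg and Khosravi~\cite{bk}. In this problem, every clause has at most three literals, which are all positive or all negative. The input includes a planar drawing of the incidence graph, with the variables on a horizontal line, the positive clauses above it, and the negative clauses below it.

Replace each variable by a choice. Its first wire stands for the value {\em false} and leads through a tree of forks to the positive clauses that contain the variable. Its second wire stands for {\em true} and leads in the same way to the negative clauses. All gadgets on the negative side have their colors exchanged, and a wire that is not needed simply ends in its two heads. In each clause, at most two gates combine the incoming wires into one, which leads to a penalty of size $N$.

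The resulting network is planar and has maximum degree three. Draw it with polygonal edges that enter and leave the gadgets in the prescribed directions. The cyclic order at a fork or gate is no obstacle, as two of its three wires are interchangeable. Put a bend at every corner of an edge. The total number $g$ of gadgets is polynomial in the size of the formula and does not depend on $N$, and there are at most $2g$ wires. Magnify the drawing sufficiently, insert the gadgets, and perturb into general position. This gives a red-blue matching $M$ with $n\leq gN+5g\leq2gN$ segments.

By Lemma~\ref{le:gadgets}, every untangling sequence selects a truth assignment, and every assignment can be selected. The wire into the penalty of a clause fires if and only if the assignment violates the clause. Hence, $\Fl(M)\leq5g$ if the formula is satisfiable, and $\Fl(M)\geq N^2/16$ otherwise. We may assume $\eps\leq1$. Choose $N$ polynomial in $g$ with $N^\eps>320g^3$. Then the ratio of the two bounds is
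\[
\frac{N^2}{80g}>4g^2N^{2-\eps}\geq n^{2-\eps}.
\]
\end{proof}

\section{Notes and Conclusion}
\label{sec:conc}

We have shown that optimal untangling can take quadratically many flips, even if the input has only one crossing. Several questions remain.

The main one is the gap between $\Omega(n^2)$ and $O(n^3)$. Each round of our process uses up one turn of the spiral, which limits us to linearly many rounds. A better lower bound of this kind would have to reuse the reserve segments.

Our method does not cover tours. It relies on the vertices $r_j$ having degree one, so that the arm can sweep over them and pick up a single new crossing. In a tour, the arm would in general cross a second edge as well, and the next flip would no longer be forced. We know of no superlinear lower bound for tours.

For uncolored matchings, Theorem~\ref{th:match} applies if we choose the crossing and an adversary chooses the reconnection, as in the removal-choice model of~\cite{short}. It does not apply if we make both choices, because the arm can then be attached to $r_1$ in the first flip. In that setting, the bounds of $\Omega(n)$ and $O(n^2)$ from~\cite{bm} still stand.

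\end{document}
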